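\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Pers}{Pers}

\begin{document}

\title[Landscape stability without matchings]{Stability of persistence landscapes without matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof of Bubenik's $p$-landscape stability theorem,
which bounds the $L^p$ distance between the persistence landscapes of
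two tame Lipschitz functions by a power of their uniform distance. The
proof clips the two landscapes at this distance and integrates each one
separately. Since it never matches the points of two persistence
diagrams, it needs neither the bottleneck stability theorem nor a
rearrangement inequality. It recovers the original constant, and one
further line raises the exponent by one, which is best possible. We
also give a short proof of Bubenik's bound for the landscape distance
in terms of a given matching.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Persistent homology describes a real-valued function by recording when
the homology classes of its sublevel sets appear and disappear. The
\emph{persistence landscape} of \citet{bubenik2015} turns this record
into an element of an $L^p$ space, where it can be averaged and used
for inference. The law of large numbers and the central limit theorem
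for landscapes are special cases of general results on Banach spaces
\citep[see][]{hjp1976}, and we do not revisit them. The part of the
theory that needs its own proof is stability: a small change in the
function should cause a small change in the landscape.

The main stability result of \citet{bubenik2015} is the
\emph{$p$-landscape stability theorem}, Theorem~5.5 there.\footnote{We
use the numbering of the arXiv version. In the journal version it is
Theorem~16.} It concerns tame Lipschitz functions $f$ and $g$ on a space
with bounded degree-$k$ total persistence, and it says that their
landscapes $\lambda$ and $\lambda'$ satisfy
\[
  \norm{\lambda-\lambda'}_p^p \leq C \norm{f-g}_\infty^{p-k}
  \qquad (p \geq k),
\]
with an explicit constant $C$. The original proof has four
ingredients. The bottleneck stability theorem of \citet{ceh2007}
provides a matching between the two persistence diagrams. A
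rearrangement inequality bounds the distance between the landscapes by
a sum over matched pairs. An extremal problem is solved for each pair.
Finally, the matching is modified so that the sum can be compared with
total persistence.

Our proof uses none of these. Let $\delta = \norm{f-g}_\infty$. A chain
of four nested sublevel sets shows that
$\abs{\lambda-\lambda'} \leq \delta$ everywhere. Since landscapes are
nonnegative, it follows that
\begin{equation} \label{eq:idea}
  \abs{\lambda-\lambda'}^p \leq \min(\delta,\lambda)^p + \min(\delta,\lambda')^p .
\end{equation}
Each term on the right involves only one diagram, so there is nothing
to match. Its integral can be computed exactly, with one trapezoid for
each point of the diagram, and estimating the trapezoids gives the
theorem with its original constant.

We remark that the same trapezoids give the exponent $p+1-k$ in place
of $p-k$. For functions on the $n$-dimensional cube this extends the
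range of stability from $p>n$ to $p>n-1$, and an example shows that the
new range is exact. We have not seen this improvement stated, although
it can also be extracted from the original argument.

Later work on $L^p$ stability has kept the matchings.
\citet{bubenikZhao} for $p=1$, and \citet{bubenik2026} for all $p$,
bound the landscape distance by a Wasserstein distance whose cost is
the $L^p$ distance between tent functions. Their proofs are short, and
quote the rearrangement inequality from optimal transport on the line.
To reach the theorem above from their bound, one still has to produce a
matching and estimate its cost. \citet{skrabaTurner} show that
landscapes are not H\"older continuous in $L^p$, $p<\infty$, for the
usual Wasserstein distances. Closest in spirit to our argument is a
remark of \citet{vipond}, who gets a coarse $L^p$ bound by multiplying
the uniform bound by the measure of a bounded region.

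Two of our steps are borrowed. The proof of the uniform bound is that
of \citet[Theorem~A.1]{bubenik2015}, written out for sublevel sets, and
its chain of inclusions goes back to \citet{ceh2007}. Trading powers of
$\delta$ for powers of persistence is an idea of \citet{cehm2010}. Our
contribution is to join these steps by \eqref{eq:idea}.

Section~\ref{sec:top} gives the definitions and computes the norm of a
clipped landscape, and Section~\ref{sec:example} works out an example.
Section~\ref{sec:stability} states the stability theorems. For
completeness it includes the matching bound of
\citet[Theorem~5.3]{bubenik2015}, which the main theorem no longer
needs but which the same trapezoid proves in a few lines. The proofs
are in the appendix.

\section{Topological summaries}
\label{sec:top}

We recall the persistence diagram and the persistence landscape of a
function, and then carry out the only integration in this paper.
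Throughout, $1 \leq p < \infty$ and $c_+ = \max(c,0)$.

\subsection{Persistence Diagrams}
\label{sec:pd}

Let $H$ denote homology, ordinary or reduced, in a fixed degree and
with coefficients in a field. Let $f:X \to \R$ be a function on a
topological space. For $a \leq c$, write $\beta_f^{a,c}$ for the rank
of the map $H(\{f \leq a\}) \to H(\{f \leq c\})$ induced by inclusion.

The function $f$ is \emph{tame} if each $a \in \R$ outside a finite
exceptional set has a neighborhood on which these spaces are finite
dimensional and these maps are isomorphisms. Its \emph{persistence
diagram} $D(f)$ is then the finite multiset of pairs $x=(b,d)$, with
$b<d$, determined by
\begin{equation} \label{eq:diagram}
  \beta_f^{a,c} = \#\{(b,d) \in D(f) : b < a \text{ and } c < d\}
\end{equation}
for all nonexceptional $a \leq c$ \citep{zc2005,ceh2007}. The
\emph{persistence} of $x$ is $\ell_x = d-b$, and the \emph{degree-$k$
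total persistence} of a diagram $D$ is
$\Pers_k(D) = \sum_{x \in D} \ell_x^k$.

From now on our diagrams are finite and have finite coordinates. For
the diagrams in the main theorem this follows from the hypotheses; see
also Remark~\ref{rem:infinite}. The sublevel sets of $f$ do not change
outside $[-\norm{f}_\infty,\norm{f}_\infty]$, so
\begin{equation} \label{eq:length}
  \ell_x \leq 2\norm{f}_\infty \qquad \text{for all } x \in D(f).
\end{equation}

\subsection{Persistence Landscapes}
\label{sec:pl}

The \emph{persistence landscape} of $f$ is the function
$\lambda:\N \times \R \to [0,\infty]$ given by
\[
  \lambda_i(t) = \sup\{h \geq 0 : \beta_f^{t-h,t+h} \geq i\},
  \qquad i = 1,2,\ldots,
\]
where $\sup\emptyset = 0$. The \emph{tent} of a pair $x=(b,d)$ is the
function $\tau_x(t) = \min(t-b,d-t)_+$.

Suppose that $f$ is tame, and fix $t$. The rank $\beta_f^{t-h,t+h}$ is
nonincreasing in $h$. By \eqref{eq:diagram}, for all but finitely many
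$h>0$ it counts the $x \in D(f)$ with $\tau_x(t)>h$. Hence, with
$D = D(f)$,
\begin{equation} \label{eq:tents}
  \lambda_i(t) = \text{the $i$th largest of the numbers } \tau_x(t), \ x \in D,
\end{equation}
where the list is padded with zeros. For an arbitrary diagram $D$, this
formula is the definition of its landscape.

\subsection{Norms of Clipped Landscapes}
\label{sec:norm}

For a function $u$ on $\N \times \R$, let
$\norm{u}_p^p = \sum_i \int \abs{u_i(t)}^p \, dt$.

\begin{lemma} \label{lem:clip}
Let $\lambda$ be the landscape of a diagram $D$, let $\delta \geq 0$,
and put $m_x = \min(\delta,\ell_x/2)$. Then
\[
  \norm{\min(\delta,\lambda)}_p^p
  = \sum_{x \in D} \left[ (\ell_x - 2m_x)\, m_x^p + \frac{2}{p+1}\, m_x^{p+1} \right].
\]
\end{lemma}

\begin{proof}
A sum does not depend on the order of its terms, so by
\eqref{eq:tents} the left side equals
$\sum_x \int \min(\delta,\tau_x)^p$. The graph of $\min(\delta,\tau_x)$
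is a trapezoid. Its top has height $m_x$ and width $\ell_x-2m_x$, and
each of its two sloping sides contributes $\int_0^{m_x} s^p\,ds$.
\end{proof}

For large $\delta$ this is the familiar formula
$\norm{\lambda}_p^p = 2^{-p}\Pers_{p+1}(D)/(p+1)$; compare
\citet[Proposition~2.5]{bubenik2015} and \citet{bubenik2026}.

\section{An example}
\label{sec:example}

Let $X=[0,1]^n$ with the Euclidean metric, and let $H$ be reduced
homology in degree $0$. Let $f_N$ be the distance, in the maximum norm,
to the grid $\{0,\frac1N,\ldots,1\}^n$. This function is $1$-Lipschitz,
and $\delta = \norm{f_N}_\infty = \frac{1}{2N}$.

The set $\{f_N \leq a\}$ is empty for $a<0$, is a union of $(N+1)^n$
disjoint boxes for $0 \leq a < \delta$, and is the whole cube for
$a \geq \delta$. So $f_N$ is tame, and $D(f_N)$ consists of
$(N+1)^n-1 \geq (2\delta)^{-n}$ copies of $(0,\delta)$. Its landscape
therefore satisfies
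\begin{equation} \label{eq:example}
  \norm{\lambda}_p^p \geq \frac{\delta^{p+1-n}}{2^{n+p}(p+1)} .
\end{equation}
As $N \to \infty$, the functions $f_N$ converge uniformly to the zero
function, whose landscape is zero. If $p \leq n-1$, then their
landscapes do not converge to zero in $L^p$.

\section{Landscape Distance and Stability}
\label{sec:stability}

This section states the stability results, all of which are proved in
the appendix. If diagrams $D$ and $D'$ have landscapes $\lambda$ and
$\lambda'$, their \emph{$p$-landscape distance} is
$\Lambda_p(D,D') = \norm{\lambda-\lambda'}_p$. We begin with the
uniform bound.

\begin{theorem}[{\citealp[Theorem~5.1]{bubenik2015}}] \label{thm:sup}
Let $f,g:X \to \R$ have landscapes $\lambda$ and $\lambda'$, and let
$\delta = \norm{f-g}_\infty < \infty$. Then
$\lambda \leq \lambda'+\delta$ and $\lambda' \leq \lambda+\delta$.
\end{theorem}

Let $k \geq 1$ be real. Following \citet{cehm2010}, a metric space $X$
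\emph{implies bounded degree-$k$ total persistence} if some constant
$C_{X,k}$ bounds $\Pers_k(D(f))$ for every tame $f$ with Lipschitz
constant $\Lip(f) \leq 1$. Since
$\Pers_{k+1} \leq (\Pers_k)^{(k+1)/k}$, there is then also a constant
$C_{X,k+1}$. For a general tame Lipschitz $f$, we may apply the
definition to $f/c$ and let $c$ decrease to $\Lip(f)$, which gives
\begin{equation} \label{eq:scaling}
  \Pers_q(D(f)) \leq C_{X,q} \Lip(f)^q, \qquad q = k,\ k+1.
\end{equation}

Here is the main theorem. It is Theorem~5.5 of \citet{bubenik2015},
without the assumption that $X$ is triangulable.

\begin{theorem}[$p$-Landscape stability theorem] \label{thm:main}
Suppose that the compact metric space $X$ implies bounded degree-$k$
total persistence, where $k \geq 1$. If $f,g:X \to \R$ are tame and
Lipschitz and $p \geq k$, then
\[
  \Lambda_p(D(f),D(g))^p \leq C \norm{f-g}_\infty^{p-k},
\]
where
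\[
  C = C_{X,k} \norm{f}_\infty \bigl(\Lip(f)^k+\Lip(g)^k\bigr)
    + \frac{C_{X,k+1}}{p+1} \bigl(\Lip(f)^{k+1}+\Lip(g)^{k+1}\bigr).
\]
\end{theorem}

The proof also yields a better exponent, with a constant that does not
involve $\norm{f}_\infty$.

\begin{theorem} \label{thm:sharp}
Let $X$, $k$, $f$ and $g$ be as above, and let $p \geq \max(1,k-1)$.
Then
\[
  \Lambda_p(D(f),D(g))^p
  \leq C_{X,k}\bigl(\Lip(f)^k+\Lip(g)^k\bigr) \norm{f-g}_\infty^{p+1-k}.
\]
\end{theorem}

The cube $[0,1]^n$ implies bounded degree-$k$ total persistence for
every $k>n$ \citep{cehm2010}. Thus, in the setting of
Section~\ref{sec:example}, the landscape is a continuous map from tame
$1$-Lipschitz functions to $L^p$ if and only if $p>n-1$. Since $k$ may
be arbitrarily close to $n$, inequality \eqref{eq:example} also shows
that the exponent $p+1-k$ cannot in general be replaced by $p+c-k$ for
any $c>1$.

\begin{remark} \label{rem:infinite}
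Read literally, a bound on total persistence excludes points with
$d=\infty$. It is common either to discard such points or to cut them
off at $\max f$. The first convention replaces $H(A)$, for
$A \subseteq X$, by the kernel of $H(A) \to H(X)$. The second replaces
$H(X)$ by $0$ and leaves $H(A)$ unchanged for $A \neq X$. In both cases
we still have a functor on the subsets of $X$ ordered by inclusion. Our
proofs use nothing else about $H$, so the theorems hold under either
convention.
\end{remark}

We turn to matchings. A \emph{matching} between diagrams $D$ and $D'$
is a bijection $x_j \mapsto x_j'$, $1 \leq j \leq n$, after finitely
many diagonal points $(a,a)$ have been added to each diagram. Such
points have zero tents and do not affect the landscapes. Write
$\ell_j$ for the persistence of $x_j$, and let
$\eps_j = \norm{x_j-x_j'}_\infty$.

\begin{theorem}[{\citealp[Theorem~5.3]{bubenik2015}}] \label{thm:matching}
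For every matching between $D$ and $D'$,
\[
  \Lambda_p(D,D')^p \leq \sum_{j=1}^n \ell_j \eps_j^p
  + \frac{2}{p+1} \sum_{j=1}^n \eps_j^{p+1}.
\]
\end{theorem}

The \emph{Wasserstein distance} $W_p(D,D')$ is the infimum of
$(\sum_j \eps_j^p)^{1/p}$ over all matchings. Let $L$ be the largest
persistence of a point of $D$, with $L=0$ if $D$ is empty. This is
twice the bottleneck distance from $D$ to the empty diagram.

\begin{corollary}[{\citealp[Corollary~5.4]{bubenik2015}}] \label{cor:Wp}
$W_p(D,D')^p \geq
\min\Bigl(1,\ \bigl(L+\frac{2}{p+1}\bigr)^{-1}\Lambda_p(D,D')^p\Bigr)$.
\end{corollary}

\appendix

\section{Proofs}
\label{sec:proofs}

The first two proofs, together with Lemma~\ref{lem:clip}, make up the
entire proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Suppose that $\beta_f^{t-h,t+h} \geq i$. If $h \geq \delta$, then
\[
  \{f \leq t-h\} \subseteq \{g \leq t-h+\delta\}
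  \subseteq \{g \leq t+h-\delta\} \subseteq \{f \leq t+h\}.
\]
Apply $H$. The middle map has rank at least that of the composite, so
$\lambda_i'(t) \geq h-\delta$. This inequality is trivial if
$h<\delta$. Take the supremum over $h$, and then exchange $f$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta = \norm{f-g}_\infty$. The landscapes $\lambda$ and
$\lambda'$ of $f$ and $g$ are nonnegative and differ by at most
$\delta$. So at each point $\abs{\lambda-\lambda'}$ is at most the
larger of $\min(\delta,\lambda)$ and $\min(\delta,\lambda')$, which
gives \eqref{eq:idea}. Integrating and using Lemma~\ref{lem:clip},
\begin{equation} \label{eq:key}
  \norm{\lambda-\lambda'}_p^p
  \leq \sum_{x \in D(f) \amalg D(g)}
  \left[ (\ell_x-2m_x)\, m_x^p + \frac{2}{p+1}\, m_x^{p+1} \right].
\end{equation}
Since $\norm{g}_\infty \leq \norm{f}_\infty+\delta$, inequality
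\eqref{eq:length} gives
$\ell_x-2m_x = (\ell_x-2\delta)_+ \leq 2\norm{f}_\infty$ for the points
of both diagrams. Since $m_x \leq \delta$, $m_x \leq \ell_x/2$ and
$1 \leq k \leq p$, we have $2m_x^p \leq \delta^{p-k}\ell_x^k$ and
$2m_x^{p+1} \leq \delta^{p-k}\ell_x^{k+1}$. Therefore
\[
  \norm{\lambda-\lambda'}_p^p
  \leq \delta^{p-k} \sum_{x \in D(f) \amalg D(g)}
  \left[ \norm{f}_\infty\, \ell_x^k + \frac{\ell_x^{k+1}}{p+1} \right],
\]
and by \eqref{eq:scaling} the last sum is at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Inequality \eqref{eq:key} holds for every $p \geq 1$. Each of its terms
is at most $\ell_x m_x^p \leq \delta^{p+1-k}\ell_x^k$, because
$0 \leq k-1 \leq p$. Now apply \eqref{eq:scaling}.
\end{proof}

The matching bound does require the classical fact that sorting does
not increase $\ell^p$ distances. We prove it by cutting a line segment
wherever the order changes, a standard device that is used in
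persistence by \citet{cem2006} and \citet{skrabaTurner}. The second
half of the proof replaces the extremal problem in
\citet[Lemma~A.3]{bubenik2015} by a pointwise inequality.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Let $u,v \in \R^n$. Along the segment from $u$ to $v$, the difference
of any two coordinates is affine. So the segment can be cut into
finitely many closed pieces, on each of which a single permutation
sorts every vector. Permutations are isometries of $\ell^p$. Thus
sorting carries the segment to a polygonal path of the same length, and
the endpoints of this path are at most $\norm{u-v}_p$ apart. By
\eqref{eq:tents}, for every $t$,
\[
  \sum_i \abs{\lambda_i(t)-\lambda_i'(t)}^p
  \leq \sum_{j=1}^n \abs{\tau_{x_j}(t)-\tau_{x_j'}(t)}^p .
\]

Write $x_j=(b_j,d_j)$, and let $y_j = (b_j-\eps_j,d_j+\eps_j)$. The
tents $\tau_{x_j}$ and $\tau_{x_j'}$ differ by at most $\eps_j$, and
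both lie between $0$ and $\tau_{y_j}$. Hence
$\abs{\tau_{x_j}-\tau_{x_j'}} \leq \min(\eps_j,\tau_{y_j})$. By
Lemma~\ref{lem:clip} for the diagram $\{y_j\}$, the $p$th power of the
right side has integral $\ell_j\eps_j^p + \frac{2}{p+1}\eps_j^{p+1}$.
Sum over $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Wp}]
We argue as in \citet{bubenik2015}. We may assume that $W_p(D,D')<1$.
In a matching with $\sum_j \eps_j^p<1$, every $\eps_j$ is less than
$1$, so Theorem~\ref{thm:matching} gives
$\Lambda_p(D,D')^p \leq (L+\frac{2}{p+1})\sum_j \eps_j^p$. Take the
infimum over these matchings.
\end{proof}

\end{document}
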